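\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
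\newcommand{\fF}{\mathcal{F}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}
\DeclareMathOperator{\ba}{ba}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\spec}{sp}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\dl}{\,d\lambda}
\newcommand{\seq}[2]{\langle #1\colon #2\rangle}

\begin{document}

\title[The Grothendieck property and its strong version]{A consistent example of a Boolean algebra with the Grothendieck property but without the strong Grothendieck property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming $\frakp=\frakc$, we construct a Boolean algebra with the Grothendieck property which carries a sequence of non-zero measures vanishing eventually on each of its elements. This algebra is the union of an increasing sequence of sets none of which is a Grothendieck set. Hence, under Martin's axiom, the Grothendieck property does not imply the strong Grothendieck property. Assuming the Continuum Hypothesis, we also construct a Boolean algebra with the strong Vitali--Hahn--Saks property which has neither the web Grothendieck property nor the web Nikodym property.
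\end{abstract}

\maketitle

\section{Introduction}

Let $\aA$ be a Boolean algebra and let $\ba(\aA)$ be the Banach space of bounded finitely additive real measures on $\aA$ with the variation norm. A set $\eE\sub\aA$ is a \textit{Grothendieck set} if every bounded sequence in $\ba(\aA)$ which converges on each element of $\eE$ is weakly convergent. It is a \textit{Nikodym set} if every sequence in $\ba(\aA)$ which is bounded on each element of $\eE$ is bounded in norm, and a \textit{Vitali--Hahn--Saks set} if it is both. Taking $\eE=\aA$, one obtains the \textit{Grothendieck}, \textit{Nikodym}, and \textit{Vitali--Hahn--Saks properties} of $\aA$, studied by Schachermayer \cite{Sch82}. The first of them says that the space $C(St(\aA))$ of continuous functions on the Stone space of $\aA$ is a Grothendieck space. By classical theorems, $\sigma$-fields of sets have all three properties.

Valdivia \cite{Val79} discovered that $\sigma$-fields satisfy more: if a $\sigma$-field is the union of an increasing sequence of sets, then one of these sets is already a Nikodym set. This led to the following notions. An algebra $\aA$ has the \textit{strong Grothendieck property} if every increasing sequence of sets with union $\aA$ contains a Grothendieck set. An \textit{increasing web} in $\aA$ is a family $\seq{\eE_s}{s\in\N^{<\omega}}$ such that $\eE_\emptyset=\aA$ and each $\eE_s$ is the increasing union of the sets $\eE_{s^\frown n}$, $n\in\N$. The algebra has the \textit{web Grothendieck property} if for every increasing web there is $x\in\N^\N$ such that all the sets $\eE_{x\restriction n}$ are Grothendieck sets. The strong and web versions of the other two properties are defined analogously. In each case we have
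\begin{equation}\label{eq:arrows}
\text{web property}\ \Longrightarrow\ \text{strong property}\ \Longrightarrow\ \text{property}.
\end{equation}

A number of positive results are known. Every $\sigma$-field has the web Nikodym property (see L\'opez-Pellicer \cite{LP97}, L\'opez-Alfonso, Mas, and Moll \cite{LMM16}, and K\k{a}kol and L\'opez-Pellicer \cite{KLP17}), and so does the algebra of Jordan measurable subsets of a cube (L\'opez-Alfonso \cite{LA16}). Sobota and \.Zuchowski \cite{SZu25} showed that the three versions of the Nikodym property coincide for algebras generated by P-ideals on $\N$. Ferrando, L\'opez-Alfonso, and L\'opez-Pellicer \cite{FLL20} proved the counterpart of Valdivia's theorem for Grothendieck sets, and L\'opez-Alfonso, L\'opez-Pellicer, and Moll-L\'opez \cite{LLM21} treated its web version.

These results raise the problem of whether the implications \eqref{eq:arrows} can be reversed. For the Nikodym property and its strong version the question goes back to Valdivia \cite[Problem 1]{Val13}. We are concerned with its counterparts for Grothendieck sets and for webs, cf. \cite{FLL20}, \cite{KLP17}, \cite{LLM21}. To our knowledge, under no set-theoretic assumption has the Grothendieck property been separated from its strong version, or any of the three strong properties from its web version. Our main result shows that the first of these implications is not provable in ZFC.

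\begin{theorem}\label{theorem:main}
Assume $\frakp=\frakc$. There are a Boolean algebra $\aA$ with the Grothendieck property and norm-one measures $\mu_n\in\ba(\aA)$ such that for every $A\in\aA$ we have $\mu_n(A)=0$ for all but finitely many $n$. In particular, $\aA$ does not have the strong Grothendieck property.
\end{theorem}

Here $\frakc$ is the continuum and $\frakp$ is the pseudo-intersection number. We use $\frakp$ only through Bell's theorem \cite{Bel81}: for any family of fewer than $\frakp$ dense subsets of a $\sigma$-centered poset there is a filter meeting all of them. The equality $\frakp=\frakc$ follows from Martin's axiom, and hence from the Continuum Hypothesis ($\mathsf{CH}$).

There is a reason for an additional axiom to appear. A Grothendieck algebra without the strong Grothendieck property cannot have the Nikodym property (Remark \ref{remark:nik}), and Grothendieck algebras without the Nikodym property have only been obtained consistently: by Talagrand \cite{Tal84} under $\mathsf{CH}$, by Sobota and Zdomskyy \cite{SZ23} under $\frakp=\frakc$, and by G\l odkowski and Widz \cite{GW24} by forcing. These constructions provide norm-one measures with $\mu_n(A)=o(1/n)$ for every $A$. Theorem \ref{theorem:main} thus contains the existence theorems of \cite{Tal84} and \cite{SZ23}. For our problem a rate of decay is not enough, as Remark \ref{remark:nik} shows that exact vanishing is necessary. The example has the following linear-topological form.

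\begin{corollary}\label{cor:quotient}
Assume $\frakp=\frakc$. There are a totally disconnected compact space $K$ with $C(K)$ Grothendieck and a bounded linear surjection $C(K)\to\ell_2$ which maps every continuous function with finite range to a finitely supported sequence.
\end{corollary}

Our second result separates all three strong properties from their web versions at once.

\begin{theorem}\label{theorem:web}
Assume $\mathsf{CH}$. There is a Boolean algebra with the strong Vitali--Hahn--Saks property which has neither the web Grothendieck property nor the web Nikodym property.
\end{theorem}

Both theorems are consistency results. We give no examples in ZFC, and we do not address the consistency of the reverse implications.

We use two techniques from earlier work. The first is due to Talagrand \cite{Tal84}: one controls the Rademacher coefficients of subsets of the Cantor space, and whenever a new set is prescribed on a small piece of the space, the effect on its coefficients is compensated elsewhere. The second, used by Sobota and Zdomskyy \cite{SZ23} (cf. also \cite{GW24}), is to perform such an extension by a $\sigma$-centered poset whose conditions consist of a working part taken from a countable algebra and a finite side condition. To make the compensation exact, we approximate the new set by a martingale of $[0,1]$-valued functions. Compensation then becomes a linear problem, which we solve with the Hahn--Banach theorem.

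\section{Preliminaries, exactly balanced algebras, and auxiliary lemmas}

We write $\N=\{0,1,\ldots\}$ and $\N_+=\N\sm\{0\}$. Elements of a Boolean algebra $\aA$ are identified with clopen subsets of $St(\aA)$, and elements of $\ba(\aA)$ with Radon measures on $St(\aA)$. An \textit{antichain} is a sequence of pairwise disjoint elements.

Let $\Omega=\{-1,1\}^{\N_+}$, let $\lambda$ be the Haar probability measure on $\Omega$, and let $\mM$ be its measure algebra. Sets and functions on $\Omega$ are considered modulo null sets, and $L_q$ stands for the real space $L_q(\lambda)$. For $n\ge1$ let $r_n$ be the $n$-th coordinate function, and put $r_0=1$. Let $\dD_t$ be the finite algebra of sets determined by $r_1,\ldots,r_t$, let $\E_t$ be the conditional expectation with respect to $\dD_t$, and let $\dD=\bigcup_t\dD_t$ be the algebra of clopen sets. The \textit{spectrum} of $f\in L_1$ is
\[\spec(f)=\Big\{n\in\N_+\colon\int fr_n\dl\neq0\Big\},\]
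and $\spec(A)=\spec(\chi_A)$ for $A\in\mM$. For a subalgebra $\bB$ of $\mM$, the set of rational linear combinations of the functions $\chi_A$, $A\in\bB$, is denoted by $S_\Q(\bB)$, and $\bB(B)$ is the algebra generated by $\bB\cup\{B\}$. The characteristic function of every element of $\bB(B)$ has the form
\begin{equation}\label{eq:form}
\chi_{A\cap B}+\chi_{A'}-\chi_{A'\cap B},\qquad A,A'\in\bB.
\end{equation}

\subsection{Grothendieck sets and a separation property}

Call $\eE\sub\aA$ \textit{total} if no non-zero element of $\ba(\aA)$ vanishes on $\eE$. Equivalently, the characteristic functions of elements of $\eE$ span a dense subspace of $C(St(\aA))$.

\begin{lemma}\label{lemma:total}
Grothendieck sets and Nikodym sets are total. If $\aA$ has the Grothendieck property, then every total subset of $\aA$ is a Grothendieck set.
\end{lemma}
\begin{proof}
If $\mu\neq0$ vanishes on $\eE$, then the sequences $(-1)^n\mu$ and $n\mu$ show that $\eE$ is neither a Grothendieck set nor a Nikodym set. A bounded sequence converging on a total set is weak* convergent, which gives the second claim.
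\end{proof}

\begin{remark}\label{remark:nik}
By Lemma \ref{lemma:total}, a Grothendieck algebra $\aA$ fails the strong Grothendieck property if and only if there are norm-one measures $\mu_n$ vanishing eventually on each element of $\aA$. Indeed, given such measures, consider the sets $\{A\colon\mu_n(A)=0\text{ for all }n\ge m\}$. Conversely, given an increasing cover by non-total sets $\eE_n$, choose $\mu_n$ vanishing on $\eE_n$. In this situation the sequence $n\mu_n$ shows that $\aA$ fails the Nikodym property.
\end{remark}

We will obtain the Grothendieck property from a strengthening of the weak subsequential separation property of Koszmider and Shelah \cite{KS13}.

\begin{definition}
A Boolean algebra $\aA$ has \textit{property (Sep)} if for every antichain $\seq{H_k}{k\in\N}$ and all $Y_k\le H_k$ in $\aA$ there is $B\in\aA$ such that
\begin{equation}\label{eq:sep}
\text{the sets }\{k\colon B\wedge H_k=Y_k\}\text{ and }\{k\colon B\wedge H_k=0\}\text{ are infinite.}
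\end{equation}
\end{definition}

The reduction in the next proof is well known, cf. \cite[Lemma 1]{Tal80}, \cite{GW24}, \cite{SZ23}. It uses the Kadec--Pe\l czy\'nski--Rosenthal splitting lemma \cite[Lemma 5.2.8]{AK06}: every bounded sequence in an $L_1$-space has a subsequence which is the sum of a weakly convergent sequence and a disjointly supported one.

\begin{lemma}\label{lemma:sep}
Property (Sep) implies the Grothendieck property.
\end{lemma}
\begin{proof}
Suppose that $\aA$ has (Sep) and that there is a weak* null sequence in $\ba(\aA)$ with no weakly convergent subsequence. Apply the splitting lemma to it. The disjointly supported part is weak* convergent, and none of its subsequences is norm null. Passing to a subsequence and normalizing, we get a weak* convergent sequence of norm-one measures $\nu_n$ concentrated on pairwise disjoint Borel sets $S_n\sub St(\aA)$. Let $\theta$ be a weak* cluster point of the sequence $|\nu_n|$.

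We choose $n_0<n_1<\ldots$ and disjoint clopen sets $H_k$ with $\theta(H_k)<2^{-k}/40$ and $|\nu_{n_k}|(H_k)>0.9$. At step $k$ the set $G=\bigcup_{i<k}H_i$ satisfies $\theta(G)<0.05$, so $|\nu_n|(G)<0.05$ for infinitely many $n$. Since $\theta(S_n)\to0$, we can take such an $n_k$ with $\theta(S_{n_k})<2^{-k}/40$. Take a compact set $F\sub S_{n_k}\sm G$ with $|\nu_{n_k}|(F)>0.9$, and let $H_k$ be a sufficiently small clopen neighborhood of $F$.

Pick $Y_k\le H_k$ with $|\nu_{n_k}(Y_k)|>0.45$, and let $B$ satisfy \eqref{eq:sep}. Each of the inequalities $|\nu_{n_k}(B)|>0.35$ and $|\nu_{n_k}(B)|<0.1$ then holds for infinitely many $k$, contradicting weak* convergence.
\end{proof}

\subsection{Correcting Rademacher coefficients}

Let $\pP$ be a finite subalgebra of $\mM$ with the set of atoms $\at(\pP)$. Define
\[T_\pP\colon L_2\to\ell_2(\at(\pP)\times\N),\qquad (T_\pP f)(A,n)=\int_Afr_n\dl.\]
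Bessel's inequality gives $\|T_\pP\|\le1$, and the adjoint is $T_\pP^*a=\sum_{A,n}a(A,n)\chi_Ar_n$. If $\pP\sub\qQ$, then $\ker T_\qQ\sub\ker T_\pP$. Since different atoms do not interact, we also have
\begin{equation}\label{eq:cut}
T_\pP u=T_\pP f,\quad D\in\pP,\quad f=0\text{ on }D\quad\Longrightarrow\quad T_\pP(u\chi_{D^c})=T_\pP f.
\end{equation}

The following lemma is a form of the local Khinchin inequality, which goes back to Zygmund (see \cite[Chapter V]{Zyg59}), together with two dual statements.

\begin{lemma}\label{lemma:khinchin}
For every finite subalgebra $\pP$ of $\mM$ there are $t_\pP\in\N$ and $K_\pP\ge1$ with the following properties.
\begin{enumerate}[(a),itemsep=1mm]
\item For every $a\in\ell_2(\at(\pP)\times\N)$ there is $a'$ such that $a'(A,n)=a(A,n)$ whenever $n>t_\pP$, $T_\pP^*a'=T_\pP^*a$, and $\|a'\|\le K_\pP\|T_\pP^*a\|_1$.
\item If $x\in\ell_2(\at(\pP)\times\N)$ and $x(A,n)=0$ whenever $n\le t_\pP$, then there is $u\in L_\infty$ with $T_\pP u=x$ and $\|u\|_\infty\le K_\pP\|x\|$.
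\item If $f\in L_2$ and $\lambda(Z)\le1/(4K_\pP^2)$, then there is $u\in L_\infty$, vanishing on $Z$, with $T_\pP u=T_\pP f$ and $\|u\|_\infty\le2K_\pP\|T_\pP f\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Khinchin's inequality, every square-summable series $\varphi$ in independent random signs, with a constant term allowed, satisfies $\|\varphi\|_1\ge\|\varphi\|_2/\sqrt3$. By martingale convergence, there is $t=t_\pP$ such that for each $A\in\at(\pP)$ some atom $V_A$ of $\dD_t$ satisfies $\lambda(V_A\sm A)\le\lambda(V_A)/16$.

Let $w=T_\pP^*a$, and let $a''$ be the part of $a$ supported on the coordinates with $n>t$. With respect to the normalized measure on $V_A$, the function $\varphi_A=\sum_na(A,n)r_n$ is a series as above, and its $L_2$-norm $\sigma_A$ is at least $\|a''(A,\cdot)\|$. By the Cauchy--Schwarz inequality on $V_A\sm A$,
\[2^t\int_A|w|\dl\ge2^t\int_{V_A\cap A}|\varphi_A|\dl\ge\frac{\sigma_A}{\sqrt3}-\frac{\sigma_A}{4}\ge\frac{\|a''(A,\cdot)\|}{4}.\]
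Hence $\|a''\|\le2^{t+2}\|w\|_1$ and $\|w-T_\pP^*a''\|_1\le(1+2^{t+2})\|w\|_1$. The function $w-T_\pP^*a''$ lies in the image under $T_\pP^*$ of the finite-dimensional space of vectors supported on the coordinates with $n\le t$. A fixed linear right inverse on this image is bounded, and it provides the remaining coordinates of $a'$.

(b) By (a), $|\langle x,a\rangle|=|\langle x,a'\rangle|\le K_\pP\|x\|\,\|T_\pP^*a\|_1$. Thus $T_\pP^*a\mapsto\langle x,a\rangle$ is a well-defined functional of norm at most $K_\pP\|x\|$ on a subspace of $L_1$. Let $u\in L_\infty$ represent its Hahn--Banach extension.

(c) For $w=T_\pP^*a$ we have $\|w\|_2\le\|a'\|\le K_\pP\|w\|_1$, so $\int_Z|w|\dl\le\|w\|_1/2$. Therefore
\[\Big|\int fw\dl\Big|=|\langle T_\pP f,a'\rangle|\le2K_\pP\|T_\pP f\|\int_{Z^c}|w|\dl.\]
Apply the Hahn--Banach theorem in $L_1(Z^c)$ to the functional $w\chi_{Z^c}\mapsto\int fw\dl$.
\end{proof}

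\begin{lemma}\label{lemma:rounding}
For every finite subalgebra $\pP$ of $\mM$, measurable $h\colon\Omega\to[0,1]$, and $\eta>0$, there is $S\in\dD$ with $\|T_\pP(\chi_S-h)\|<\eta$.
\end{lemma}
\begin{proof}
The function $\xi_t=\sum_{i\ge1}2^{-i-1}(1+r_{t+1}r_{t+1+i})$ is uniformly distributed on $[0,1]$ and independent of $\dD_t$. Put $S_t=\{\xi_t<\E_th\}$ and $d_t=\chi_{S_t}-\E_th$. For every $\dD_t$-measurable $\psi$ and every $n$ we have $\int\psi d_tr_n\dl=0$. For $n\le t$ this follows from $\E_td_t=0$. For $n>t$ it holds because changing the signs of all coordinates after the $t$-th one preserves $\psi d_t$ and reverses $r_n$. By Bessel's inequality,
\[\|T_\pP d_t\|^2\le\sum_{A\in\at(\pP)}\|(\chi_A-\E_t\chi_A)d_t\|_2^2\longrightarrow0.\]
Since also $\|\E_th-h\|_2\to0$, it suffices to take a large $t$ and a clopen set $S$ close to $S_t$ in measure.
\end{proof}

\subsection{Exactly balanced algebras}

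Condition (B.2) below is the exact version of the symmetry condition of Talagrand \cite{Tal84}, called (T.2) in \cite{SZ23}. The name is adapted from \cite{GW24}.

\begin{definition}
An algebra $\bB$ with $\dD\sub\bB\sub\mM$ is \textit{exactly balanced} if:
\begin{enumerate}[label=(B.\arabic*),itemsep=1mm]
\item $\lambda(A)\in\Q$ for every $A\in\bB$;
\item for every finite $\fF\sub\bB$ there are infinitely many $t$ such that $\int_{A\cap U}r_n\dl=0$ for all $A\in\fF$, $U\in\dD_t$, and $n>t$.
\end{enumerate}
\end{definition}

The algebra $\dD$ is exactly balanced, and so is the union of a non-empty chain of exactly balanced algebras. Taking $U=\Omega$ in (B.2), we see that every element of an exactly balanced algebra has finite spectrum.

\section{Extending exactly balanced algebras}

Throughout this section $\bB$ is exactly balanced. We first show that the corrections from Lemma \ref{lemma:khinchin}(c) can be built from a fixed countable set of functions. This will make our poset $\sigma$-centered.

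\begin{lemma}\label{lemma:rational}
Let $\pP$ be a finite subalgebra of $\bB$, let $f\in S_\Q(\bB)$, and let $Z\in\bB$ satisfy $\lambda(Z)\le1/(4K_\pP^2)$. If $\delta>2K_\pP\|T_\pP f\|$, then there is $v\in S_\Q(\dD)$ such that $\|v\|_\infty<\delta$ and $T_\pP(v\chi_{Z^c})=T_\pP f$.
\end{lemma}
\begin{proof}
Take $u$ from Lemma \ref{lemma:khinchin}(c), and fix $\delta'$ with $\|u\|_\infty<\delta'<\delta$. Let $\qQ\sub\bB$ be a finite algebra containing $\pP\cup\{Z\}$ such that $f$ is $\qQ$-measurable. The numbers
\[\eps_t=\Big(\sum_{C\in\at(\qQ)}\|\chi_C-\E_t\chi_C\|_2^2\Big)^{1/2}\]
tend to $0$. Choose $t\ge t_\qQ$ as in (B.2) for $\fF=\qQ$, so large that $\delta'(1-K_\qQ\eps_t)\ge\|u\|_\infty$. We look for a $\dD_t$-measurable solution $v$ of the system
\begin{equation}\label{eq:system}
\int_{A\sm Z}vr_n\dl=\int_Afr_n\dl\qquad(A\in\at(\pP),\ n\in\N).
\end{equation}
For $n>t$ both sides vanish by the choice of $t$, so only the finitely many equations with $n\le t$ matter.

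Suppose that there is no solution with $\|v\|_\infty\le\delta'$. Separating the vector of right-hand sides from the compact convex set of possible vectors of left-hand sides, we find real numbers $a(A,n)$, $n\le t$, such that $w=\sum_{A,n}a(A,n)\chi_{A\sm Z}r_n$ satisfies
\begin{equation}\label{eq:separation}
\int uw\dl=\sum_{A,n}a(A,n)\int_Afr_n\dl>\delta'\|\E_tw\|_1.
\end{equation}
By Lemma \ref{lemma:khinchin}(a) for $\qQ$, and since $t\ge t_\qQ$, we can write $w=\sum_{C\in\at(\qQ)}\chi_C\varphi_C$, where each $\varphi_C$ is a linear combination of $r_0,\ldots,r_t$ and $\sum_C\|\varphi_C\|_2^2\le K_\qQ^2\|w\|_1^2$. Then
\[\|w-\E_tw\|_1\le\sum_C\|(\chi_C-\E_t\chi_C)\varphi_C\|_1\le K_\qQ\eps_t\|w\|_1.\]
Hence $\delta'\|\E_tw\|_1\ge\|u\|_\infty\|w\|_1$, contrary to \eqref{eq:separation}.

So a solution with $\|v\|_\infty\le\delta'$ exists. By (B.1), the system \eqref{eq:system}, whose unknowns are the values of $v$ on the atoms of $\dD_t$, has rational coefficients and rational right-hand sides. Its rational solutions are therefore dense among its real solutions, and one of them satisfies $\|v\|_\infty<\delta$.
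\end{proof}

\begin{proposition}\label{prop:extension}
Assume that $|\bB|<\frakp$. Let $\seq{H_k}{k\in\N}$ be an antichain in $\bB$, and let $Y_k\sub H_k$ belong to $\bB$. Then there is $B\in\mM$ satisfying \eqref{eq:sep} such that $\bB(B)$ is exactly balanced.
\end{proposition}
\begin{proof}
Let $\cC$ be the countable algebra generated by $\dD$ and all the sets $H_k$ and $Y_k$. Let $\PP$ consist of all pairs $(h,\pP)$ such that:
\begin{itemize}
\item $\pP$ is a finite subalgebra of $\bB$;
\item $h\in S_\Q(\cC)$ is $\pP$-measurable and $0\le h\le1$;
\item the set $D(h)=\{h=0\}\cup\{h=1\}$ is the union of finitely many of the sets $H_k$.
\end{itemize}
For example, $(1/2,\{\emptyset,\Omega\})\in\PP$. Put
\[(h',\pP')\le(h,\pP)\quad\text{if}\quad\pP\sub\pP'\ \text{ and }\ T_\pP h'=T_\pP h.\]
Finitely many conditions with the same first coordinate have a common extension, obtained by joining their algebras. As $S_\Q(\cC)$ is countable, $\PP$ is $\sigma$-centered.

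We claim that, for every $m\in\N$, finite $\fF\sub\bB$, and rational $\eps\in(0,1)$, each of the following requirements on $(h,\pP)$ defines a dense subset of $\PP$:
\begin{enumerate}[label=(D.\arabic*),itemsep=1mm]
\item for some $t\ge m$ we have $\fF\cup\dD_t\sub\pP$ and
\[\int_{A\cap U}r_n\dl=\int_{A\cap U}hr_n\dl=0\qquad(A\in\fF,\ U\in\dD_t,\ n>t);\]
\item for some $k\ge m$ we have $h=\chi_{Y_k}$ on $H_k$;
\item for some $k\ge m$ we have $h=0$ on $H_k$;
\item $h(1-h)\le2\eps$.
\end{enumerate}
Fix $(h,\pP)\in\PP$, write $D=D(h)\in\pP\cap\cC$, and choose $\delta\in(0,1/2]$ such that $\delta\le h\le1-\delta$ on $D^c$.

For (D.1), take $t\ge m$ as in (B.2) for the finite algebra generated by $\fF\cup\pP$. Keep $h$ and add $\fF\cup\dD_t$ to $\pP$.

For (D.2) and (D.3), note that $\lambda(H_k)\to0$. Choose $k\ge m$ with $H_k\cap D=\emptyset$ and $2K_\pP\lambda(H_k)^{1/2}<\delta$. Let $Y$ be $Y_k$ or $\emptyset$, as required, and put $f=(\chi_Y-h)\chi_{H_k}$. Since $\|T_\pP f\|\le\lambda(H_k)^{1/2}$, Lemma \ref{lemma:rational} applies with $Z=H_k$ and gives a function $v$. Set
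\[h'=h+f-v\chi_{(D\cup H_k)^c}.\]
Then $h'\in S_\Q(\cC)$, $h'=h$ on $D$, $h'=\chi_Y$ on $H_k$, and $0<h'<1$ elsewhere. By \eqref{eq:cut}, $T_\pP h'=T_\pP h$. Adding the level sets of $h'$ to $\pP$, we get the required extension.

For (D.4), use Lemma \ref{lemma:rounding} to find $S\in\dD$ with $2K_\pP\|T_\pP(\chi_S-h)\|<\eps\delta$, and put $f=(1-\eps)(\chi_S-h)\chi_{D^c}$. As $D\in\pP$, we have $\|T_\pP f\|\le\|T_\pP(\chi_S-h)\|$. Lemma \ref{lemma:rational} with $Z=\emptyset$ gives $v\in S_\Q(\dD)$ with $T_\pP v=T_\pP f$ and $\|v\|_\infty<\eps\delta$. Let $h'=h+f-v\chi_{D^c}$. On $D^c$ we have
\[h'=\eps h+(1-\eps)\chi_S-v,\]
so $0<h'<1$ and $|h'-\chi_S|\le2\eps$ there. Hence $D(h')=D$ and $h'(1-h')\le2\eps$. Again $T_\pP h'=T_\pP h$, and we add the level sets of $h'$ to $\pP$. The claim is proved.

\medskip

We have listed fewer than $\frakp$ dense sets, so some filter $G\sub\PP$ meets all of them. The sets
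\[\{b\in L_\infty\colon0\le b\le1,\ T_\pP b=T_\pP h\},\qquad(h,\pP)\in G,\]
are non-empty and weak* compact, and they form a downward directed family. Let $b$ belong to all of them. For $(h,\pP)\in G$, the coordinates with $n=0$ show that $h$ is the conditional expectation of $b$ with respect to $\pP$. Consequently $b=h$ on $D(h)$ and, by Jensen's inequality,
\[\int b(1-b)\dl\le\int h(1-h)\dl.\]
By (D.4), $b=\chi_B$ for some $B\in\mM$. By (D.2) and (D.3), $B$ satisfies \eqref{eq:sep}.

Finally, let $\fF\sub\bB$ be finite and $m\in\N$. Take $(h,\pP)\in G$ and $t\ge m$ as in (D.1). For $A\in\fF$, $U\in\dD_t$, and $n>t$ we have
\[\lambda(A\cap B)=\int_Ah\dl\in\Q,\qquad\int_{A\cap B\cap U}r_n\dl=\int_{A\cap U}hr_n\dl=0,\qquad\int_{A\cap U}r_n\dl=0.\]
In view of \eqref{eq:form}, the algebra $\bB(B)$ satisfies (B.1) and (B.2).
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}

We prove a more precise statement.

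\begin{theorem}\label{theorem:balanced}
If $\frakp=\frakc$, then there is an exactly balanced algebra with property (Sep).
\end{theorem}
\begin{proof}
There are $\frakc$ sequences $\seq{(H_k,Y_k)}{k\in\N}$ in which the sets $H_k\in\mM$ are pairwise disjoint and $Y_k\sub H_k$. List them as $\seq{x_\alpha}{\alpha<\frakc}$, repeating each of them cofinally often. Let $\bB_0=\dD$, and take unions at limit stages. If all the sets occurring in $x_\alpha$ belong to $\bB_\alpha$, let $\bB_{\alpha+1}=\bB_\alpha(B)$, where $B$ is given by Proposition \ref{prop:extension}. This is possible since $|\bB_\alpha|\le|\alpha|+\omega<\frakp$. Otherwise let $\bB_{\alpha+1}=\bB_\alpha$.

The algebra $\aA=\bigcup_{\alpha<\frakc}\bB_\alpha$ is exactly balanced. Since $\frakc$ has uncountable cofinality, every countable subset of $\aA$ is contained in some $\bB_\alpha$. Hence $\aA$ has (Sep).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main} and Corollary \ref{cor:quotient}]
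Let $\aA$ be as in Theorem \ref{theorem:balanced}. It has the Grothendieck property by Lemma \ref{lemma:sep}. The measures $\mu_n(A)=\int_Ar_n\dl$ have norm one, since $\dD\sub\aA$. They vanish eventually on each $A\in\aA$, since $\spec(A)$ is finite. By Remark \ref{remark:nik}, $\aA$ does not have the strong Grothendieck property.

Let $K=St(\aA)$, and identify $C(K)$ with the closed linear span of $\{\chi_A\colon A\in\aA\}$ in $L_\infty$. The operator $f\mapsto\seq{\int fr_n\dl}{n\ge1}$ maps $C(K)$ into $\ell_2$ and sends functions with finite range to finitely supported sequences. Its adjoint sends $a$ to a measure of norm $\|\sum_na_nr_n\|_1\ge\|a\|/\sqrt3$, so the operator is onto.
\end{proof}

\section{Extending algebras with spectra in an ideal}

For Theorem \ref{theorem:web} we allow infinite spectra. Identify $\N_+$ with $\N^3$ by a fixed bijection, and call the sets $L_{a,b}=\{a\}\times\{b\}\times\N$ \textit{lines}. Let $\iI$ be the ideal of all $E\sub\N^3$ such that, for all but finitely many $a$, there are only finitely many $b$ with $E\cap L_{a,b}$ infinite. An algebra $\bB$ with $\dD\sub\bB\sub\mM$ is \textit{$\iI$-balanced} if $\spec(A)\in\iI$ for every $A\in\bB$.

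Throughout this section $\bB=\{A_i\colon i\in\N\}$ is a countable $\iI$-balanced algebra.

\subsection{Approximations}

\begin{definition}
An \textit{approximation} is a quadruple $p=(h,D,\pP,\Lambda)$, where $h\colon\Omega\to[0,1]$ is measurable, $\pP$ is a finite subalgebra of $\bB$, $D\in\pP$, $\Lambda\sub\pP\times\N_+$, and:
\begin{enumerate}[label=(A.\arabic*),itemsep=1mm]
\item $h\chi_D$ is the characteristic function of an element of $\pP$;
\item there is $\delta\in(0,1/2]$ such that $\delta\le h\le1-\delta$ on $D^c$;
\item $\int_Ahr_n\dl=0$ for all $(A,n)\in\Lambda$.
\end{enumerate}
We associate with $p$ the weak* closed space
\[U_p=\Big\{u\in L_\infty\colon\int_Au\dl=0\text{ for }A\in\pP,\ \int_Aur_n\dl=0\text{ for }(A,n)\in\Lambda\Big\}.\]
For an approximation $p'=(h',D',\pP',\Lambda')$ we write $p'\le p$ if $D\sub D'$, $\pP\sub\pP'$, $\Lambda\sub\Lambda'$, and $h'-h\in U_p$.
\end{definition}

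If $p'\le p$, then $U_{p'}\sub U_p$, so the relation is transitive. Note also that $L_\infty\cap\ker T_\pP\sub U_p$.

\begin{remark}\label{remark:stable}
Suppose that $0\le b\le1$ and $b-h\in U_p$. Then $b$ and $h$ have the same integrals over elements of $\pP$. It follows that $b=h$ on $D$, and that $\|b-\chi_S\|_1=\|h-\chi_S\|_1$ for $S\in\pP$. Moreover, if $\varphi\in L_1$ is within $L_1$-distance $\eta$ of a $\pP$-measurable function, then $|\int(b-h)\varphi\dl|\le\eta$.
\end{remark}

\begin{lemma}\label{lemma:moves}
Let $p=(h,D,\pP,\Lambda)$ be an approximation.
\begin{enumerate}[(1),itemsep=1mm]
\item If $\pP'\supseteq\pP$ is a finite subalgebra of $\bB$, then $(h,D,\pP',\Lambda)\le p$.
\item For every $\eps\in(0,1)$ there are $(h',D,\pP',\Lambda)\le p$ and $S\in\pP'$ with $\|h'-\chi_S\|_1\le2\eps$.
\item For every $\eta>0$ there is $\gamma>0$ with the following property. If $Y\sub H\sub D^c$ are in $\bB$ and $\lambda(H)<\gamma$, then there is $(h',D\cup H,\pP',\Lambda)\le p$ with $h'=\chi_Y$ on $H$ and $|h'-h|\le\eta$ on $H^c$.
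\item For every $E\in\iI$ there are $h'$ and $E'\in\iI$ such that $E\sub E'$ and
\[\big(h',\ D,\ \pP,\ \Lambda\cup(\pP\times(\N_+\sm E'))\big)\le p.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. Write $T=T_\pP$ and $K=K_\pP$, and let $\delta$ be as in (A.2).

(2) By Lemma \ref{lemma:rounding}, there is $S_0\in\dD$ with $\|T(\chi_{S_0}-h)\|<\eps\delta/(4K)$. Put $f=(1-\eps)(\chi_{S_0}-h)\chi_{D^c}$. Lemma \ref{lemma:khinchin}(c) gives $u$ with $Tu=Tf$ and $\|u\|_\infty\le\eps\delta/2$. Let $h'=h+f-u\chi_{D^c}$. Then $Th'=Th$ by \eqref{eq:cut}. On $D^c$ we have $\eps\delta/2\le h'\le1-\eps\delta/2$ and $|h'-\chi_{S_0}|\le2\eps$. Add $S=(S_0\sm D)\cup\{h=1\}$ to $\pP$.

(3) Let $\gamma=\big(\min(\eta,\delta/2)/(2K)\big)^2$. Apply Lemma \ref{lemma:khinchin}(c) to $f=(\chi_Y-h)\chi_H$ and $Z=H$. The resulting $u$ satisfies $\|u\|_\infty\le\min(\eta,\delta/2)$. Put $h'=h+f-u\chi_{D^c}$, so that $Th'=Th$, and add $H$ and $Y$ to $\pP$.

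(4) By (A.1), $\spec(h\chi_A)\in\iI$ for every atom $A\sub D$ of $\pP$. Let $E'$ be the union of these spectra, the set $E$, and $\{1,\ldots,t\}$ for some $t\ge t_\pP$. Put $x(A,n)=(Th)(A,n)$ for $n\in\N_+\sm E'$, and $x(A,n)=0$ for all other $n\in\N$. If $t$ is large, then $K\|x\|\le\delta/2$. By Lemma \ref{lemma:khinchin}(b), there is $u$ with $Tu=x$ and $\|u\|_\infty\le\delta/2$. Since $x(A,\cdot)=0$ for atoms $A\sub D$, we may assume that $u=0$ on $D$.

Let $h'=h-u$. For $A\in\pP$, the integral $\int_Ah'r_n\dl$ is zero if $n\in\N_+\sm E'$, and is equal to $\int_Ahr_n\dl$ otherwise. Together with (A.3) for $p$, this gives (A.3) for the new quadruple and shows that $h'-h\in U_p$.
\end{proof}

Each of the three constructions below starts from $(1/2,\emptyset,\{\emptyset,\Omega\},\emptyset)$ and produces a decreasing sequence of approximations in rounds $i=0,1,\ldots$, each consisting of finitely many steps. Round $i$ always ends with the following \textit{closing steps}: add $A_i$ to $\pP$ by (1), apply (2) with $\eps=2^{-i-1}$, and apply (4) with some $E\in\iI$. Unless stated otherwise, we take $E=\emptyset$. The closing steps change neither $D$ nor the values of $h$ on $D$.

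\begin{lemma}\label{lemma:limit}
For every such sequence there is $B\in\mM$ such that $\chi_B-h\in U_p$ for each term $p=(h,D,\pP,\Lambda)$, and $\bB(B)$ is $\iI$-balanced.
\end{lemma}
\begin{proof}
By weak* compactness, there is $b$ with $0\le b\le1$ and $b-h\in U_p$ for each term $p$. By the closing steps and Remark \ref{remark:stable}, $b$ is an $L_1$-limit of characteristic functions, so $b=\chi_B$ for some $B$. If $p$ is the last term of round $i$ and $E'$ is the set used to obtain it, then $\int_{A_i\cap B}r_n\dl=\int_{A_i}hr_n\dl=0$ for $n\in\N_+\sm E'$. Thus $\spec(A_i\cap B)\in\iI$, and we conclude by \eqref{eq:form}.
\end{proof}

We call $B$ the \textit{limit set} of the sequence.

\begin{proposition}\label{prop:sep}
If $\seq{H_k}{k\in\N}$ is an antichain in $\bB$ and the sets $Y_k\sub H_k$ belong to $\bB$, then there is $B\in\mM$ satisfying \eqref{eq:sep} such that $\bB(B)$ is $\iI$-balanced.
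\end{proposition}
\begin{proof}
In each round apply Lemma \ref{lemma:moves}(3) twice, first to $(H,Y)=(H_k,Y_k)$ and then to $(H,Y)=(H_{k'},\emptyset)$, each time with a sufficiently large new index. This is possible because $D$ is always a finite union of the sets $H_k$ and $\lambda(H_k)\to0$. By Remark \ref{remark:stable}, the limit set is as required.
\end{proof}

\subsection{Singular measures}

Let $\cC$ be a subalgebra of $\mM$. We call $\tau\in\ba(\cC)$ \textit{diffuse singular} if for every $\eps>0$ the algebra $\cC$ contains a finite partition of $\Omega$ into sets of $|\tau|$-measure less than $\eps$, as well as a set $H$ with $\lambda(H)<\eps$ and $|\tau|(H^c)<\eps$. The next proof is a sliding hump argument of the kind used by Valdivia \cite{Val79}.

\begin{proposition}\label{prop:singular}
Let $\cC$ be a subalgebra of $\bB$. For $j,l\in\N$ let $\tau_{j,l}\in\ba(\cC)$ be diffuse singular, and let $\varphi_{j,l}\in L_1$ satisfy $\|\varphi_{j,l}\|_1\le1$. Assume that $\limsup_l\|\tau_{j,l}\|>0$ for every $j$. Then there is $B\in\mM$ such that $\bB(B)$ is $\iI$-balanced and the following holds. For infinitely many $j$ there are infinitely many $l$ for which some $D\in\cC$ satisfies
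\begin{equation}\label{eq:singular}
B\cap D\in\cC,\qquad|\tau_{j,l}|(D^c)\le2^{-l},\qquad\Big|\int_B\varphi_{j,l}\dl+\tau_{j,l}(B\cap D)\Big|\ge2\cdot2^{-l}.
\end{equation}
\end{proposition}
\begin{proof}
Say that $j$ is \textit{active on} $R\in\cC$ if $\limsup_l|\tau_{j,l}|(R)>0$. Along with the approximations we build a growing finite set $J$ of indices, initially empty. We maintain the following: the sets $D$ and $\{h=1\}$ belong to $\cC$, and infinitely many indices, including all elements of $J$, are active on $D^c$. In round $i$ we add to $J$ a new index active on $D^c$, perform the step described below for each $j\in J$ in turn, and make the closing steps.

Let $(h,D,\pP,\Lambda)$ be the current approximation and let $j\in J$. Choose $l\ge i$ with $|\tau_{j,l}|(D^c)>20\cdot2^{-l}$, and write $\tau=\tau_{j,l}$ and $\varphi=\varphi_{j,l}$. Partition $D^c$ into finitely many elements of $\cC$, each of $|\tau|$-measure less than $2^{-l-1}/(|J|+1)$. Every index active on $D^c$ is active on one of the pieces. Hence there is a union $R$ of at most $|J|+1$ pieces on which infinitely many indices, including all elements of $J$, are active. We have $|\tau|(R)\le2^{-l-1}$.

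Let $\gamma$ be given by Lemma \ref{lemma:moves}(3) for $\eta=2^{-l-1}$. Choose $H'\in\cC$ with
\[\lambda(H')<\gamma,\qquad\int_{H'}|\varphi|\dl\le2^{-l-1},\qquad|\tau|(\Omega\sm H')\le2^{-l-1},\]
and put $H=H'\sm(D\cup R)$. Then $|\tau|((D\cup H)^c)\le2^{-l}$, so $|\tau|(H)>19\cdot2^{-l}$. Thus $|\tau(Y')|\ge8\cdot2^{-l}$ for some $Y'\sub H$ in $\cC$, and one of the sets $Y\in\{\emptyset,Y'\}$ satisfies
\[\Big|\int h\varphi\dl+\tau(\{h=1\}\cup Y)\Big|\ge4\cdot2^{-l}.\]
Apply Lemma \ref{lemma:moves}(3) to $H$ and $Y$. The new function $h'$ satisfies $|\int(h'-h)\varphi\dl|\le2^{-l}$. Then enlarge the finite algebra by clopen sets, so that $\varphi$ is within $L_1$-distance $2^{-l}$ of a function measurable with respect to it. Since $R\sub(D\cup H)^c$, our requirements are maintained.

By Remark \ref{remark:stable}, the limit set $B$ satisfies $B\cap(D\cup H)=\{h=1\}\cup Y$ and $|\int(\chi_B-h')\varphi\dl|\le2^{-l}$. So \eqref{eq:singular} holds with $D\cup H$ in place of $D$. Each index put into $J$ is treated in all later rounds, which finishes the proof.
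\end{proof}

\subsection{Absolutely continuous measures}

The particular form of $\iI$ enters through the following lemma.

\begin{lemma}\label{lemma:ideal}
Let $M\sub\N$ be infinite and let $J\sub M$ be finite. For $j\in M$ and $l\in\N$ let $m_{j,l}$ be a finite non-negative countably additive measure on $\N^3$, with $\limsup_lm_{j,l}(\N^3)>0$ for every $j\in M$. Then there is $E\in\iI$ such that $\limsup_lm_{j,l}(E)>0$ for infinitely many $j\in M$, including all $j\in J$.
\end{lemma}
\begin{proof}
Enumerate the lines in a sequence. For each $j\in M$ we define $E_j\in\iI$ with $\limsup_lm_{j,l}(E_j)>0$. If some line will do, let $E_j=L_{a_j,b_j}$ be such a line, and say that $j$ is of the first kind. Otherwise $m_{j,l}(L)\to0$ for every line $L$. In this case there are $c_j>0$, numbers $l_0<l_1<\ldots$, and finite sets $F_{j,i}$, disjoint from the first $i+j$ lines, such that $m_{j,l_i}(F_{j,i})>c_j$. We put $E_j=\bigcup_iF_{j,i}$ and say that $j$ is of the second kind.

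The union of the sets $E_j$ over all $j$ of the second kind has finite intersection with each line, so it belongs to $\iI$. If infinitely many $j$ are of the first kind, then on an infinite set of them the numbers $a_j$ are all equal or pairwise distinct, and the union of the corresponding lines belongs to $\iI$. In either case $\bigcup_{j\in M'}E_j\in\iI$ for some infinite $M'\sub M$. Take $E=\bigcup_{j\in M'\cup J}E_j$.
\end{proof}

\begin{proposition}\label{prop:ac}
For every $j\in\N$ let $\seq{\varphi_{j,l}}{l\in\N}$ be a weakly null sequence in $L_1$ which is not norm null. Then there is $B\in\mM$ such that $\bB(B)$ is $\iI$-balanced and, for infinitely many $j$, the inequality $|\int_B\varphi_{j,l}\dl|\ge2^{-l}$ holds for infinitely many $l$.
\end{proposition}
\begin{proof}
For a closed subspace $U$ of $L_\infty$, let $\|\varphi\|_U$ be the norm of $\varphi\in L_1$ as a functional on $U$. Say that $j$ is \textit{active on} $U$ if $\limsup_l\|\varphi_{j,l}\|_U>0$. A weakly null sequence tends to $0$ uniformly on the unit ball of a finite-dimensional subspace of $L_\infty$. Hence an index active on $U$ is also active on each closed subspace of finite codimension in $U$. For $p=(h,D,\pP,\Lambda)$ and $E\in\iI$ put
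\[U_p(E)=\{u\in U_p\colon\spec(u\chi_A)\sub E\text{ for every }A\in\pP\}.\]

\medskip

\noindent\textbf{Claim.} \textit{Suppose that infinitely many indices, including all elements of a finite set $J$, are active on $U_p$. Then the same is true of $U_p(E)$ for some $E\in\iI$.}

\medskip

Write $T=T_\pP$. Let $X$ be the Hilbert space of all vectors $x$ as in Lemma \ref{lemma:khinchin}(b), and let $V=L_\infty\cap T^{-1}[X]$ and $V_0=L_\infty\cap\ker T$. By Lemma \ref{lemma:ideal}, it suffices to assign to each $j$ active on $U_p$ non-negative measures $m_{j,l}$ with $\limsup_lm_{j,l}(\N_+)>0$ such that
\begin{equation}\label{eq:active}
\limsup_lm_{j,l}(E)>0\quad\Longrightarrow\quad j\text{ is active on }U_p(E).
\end{equation}
We have $V_0\sub U_p(E)$ for every $E$. So if $j$ is active on $V_0$, any probability measures will do.

Assume therefore that $\|\varphi_{j,l}\|_{V_0}\to0$. By the Hahn--Banach theorem, there are $\theta_l\in V^*$ agreeing with $\varphi_{j,l}$ on $V_0$ such that $\|\theta_l\|\to0$. By Lemma \ref{lemma:khinchin}(b), $T$ induces an isomorphism of $V/V_0$ onto $X$. Hence there are $y_l\in X$ with
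\begin{equation}\label{eq:repr}
\int u\varphi_{j,l}\dl=\theta_l(u)+\langle y_l,Tu\rangle\qquad(u\in V).
\end{equation}
The space $U_p\cap V$ has finite codimension in $U_p$, so there are $u_l\in U_p\cap V$ with $\|u_l\|_\infty\le1$ and $\limsup_l\int u_l\varphi_{j,l}\dl>0$. Put
\[c_l(n)=\sum_{A\in\at(\pP)}y_l(A,n)\,(Tu_l)(A,n),\qquad m_{j,l}(\{n\})=\max(c_l(n),0).\]
Each sequence $c_l$ is absolutely summable, and $\limsup_lm_{j,l}(\N_+)>0$ by \eqref{eq:repr}.

Given $E$, let $x_l\in X$ agree with $Tu_l$ at the coordinates $(A,n)$ for which $n\in E$ and $c_l(n)>0$, and vanish elsewhere. Then $\|x_l\|\le1$, so there is $u_l'\in V$ with $Tu_l'=x_l$ and $\|u_l'\|_\infty\le K_\pP$. For each $n$, the vector $(Tu_l')(\cdot,n)$ is either zero or equal to $(Tu_l)(\cdot,n)$. As every equation defining $U_p$ involves a single $n$, it follows that $u_l'\in U_p(E)$. By \eqref{eq:repr},
\[\int u_l'\varphi_{j,l}\dl\ge m_{j,l}(E)-K_\pP\|\theta_l\|.\]
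This proves \eqref{eq:active} and the Claim.

\medskip

We now construct approximations $p$ with $D=\emptyset$, together with a growing finite set $J$. We maintain that infinitely many indices, including all elements of $J$, are active on $U_p$. This holds at the start, when $J=\emptyset$ and $U_p$ has codimension one in $L_\infty$.

In round $i$ add to $J$ a new index active on $U_p$, and treat each $j\in J$ in turn as follows. Let $p=(h,\emptyset,\pP,\Lambda)$ be the current approximation, with $\delta$ as in (A.2). Since $j$ is active, there are $l\ge i$ and $u\in U_p$ with $\|u\|_\infty\le\delta/2$ and $\int u\varphi_{j,l}\dl\ge2\cdot2^{-l}$. One of the functions $h'=h\pm u$ satisfies $|\int h'\varphi_{j,l}\dl|\ge2\cdot2^{-l}$. Pass to $(h',\emptyset,\pP',\Lambda)\le p$, where $\pP'$ is so large that $\varphi_{j,l}$ is within $L_1$-distance $2^{-l}$ of a $\pP'$-measurable function. By Remark \ref{remark:stable}, the limit set $B$ will satisfy $|\int_B\varphi_{j,l}\dl|\ge2^{-l}$.

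These steps and the first two closing steps leave $\Lambda$ unchanged. They replace $U_p$ by a closed subspace of finite codimension, so they preserve active indices. In the last closing step use the set $E$ from the Claim. The resulting approximation $p'$ satisfies $U_{p'}\supseteq U_p(E)$, so our requirement is maintained. The limit set is as desired.
\end{proof}

\section{Proof of Theorem \ref{theorem:web}}

Assume $\mathsf{CH}$. By a \textit{task} we mean a collection of data as in the hypothesis of Proposition \ref{prop:sep}, \ref{prop:singular}, or \ref{prop:ac}, where the sets $H_k$ and $Y_k$ are taken from $\mM$, and $\cC$ is a countable subalgebra of $\mM$. There are $\frakc=\omega_1$ tasks. List them in type $\omega_1$, repeating each of them uncountably often.

Let $\bB_0=\dD$, and take unions at limit stages. If all the elements of $\mM$ occurring in the $\alpha$-th task belong to $\bB_\alpha$, let $\bB_{\alpha+1}=\bB_\alpha(B)$, where $B$ is given by the corresponding proposition. Otherwise let $\bB_{\alpha+1}=\bB_\alpha$. All these algebras are countable and $\iI$-balanced. Their union $\aA$ is $\iI$-balanced and has property (Sep), so it has the Grothendieck property by Lemma \ref{lemma:sep}. The theorem follows from the next two lemmas.

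\begin{lemma}
The algebra $\aA$ has neither the web Grothendieck property nor the web Nikodym property.
\end{lemma}
\begin{proof}
Let $\eE_{\langle a\rangle}$ consist of those $A\in\aA$ such that, for every $a'\ge a$, the set $\spec(A)\cap L_{a',b}$ is finite for all but finitely many $b$. Put
\begin{align*}
\eE_{\langle a,b\rangle}&=\big\{A\in\eE_{\langle a\rangle}\colon\spec(A)\cap L_{a,b'}\text{ is finite for every }b'\ge b\big\},\\
\eE_{\langle a,b,c\rangle}&=\big\{A\in\eE_{\langle a,b\rangle}\colon(a,b,c')\notin\spec(A)\text{ for every }c'\ge c\big\}.
\end{align*}
Let $\eE_\emptyset=\aA$, and let $\eE_s=\eE_{s\restriction3}$ for longer sequences $s$. Since $\aA$ is $\iI$-balanced, this is an increasing web. The non-zero measure with density $r_{(a,b,c)}$ vanishes on $\eE_{\langle a,b,c\rangle}$. By Lemma \ref{lemma:total}, no set on the third level of the web is a Grothendieck set or a Nikodym set.
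\end{proof}

\begin{lemma}
The algebra $\aA$ has the strong Vitali--Hahn--Saks property.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:total}, every Nikodym subset of $\aA$ is a Grothendieck set. Suppose therefore that $\aA$ is the union of an increasing sequence $\seq{\eE_j}{j\in\N}$ containing no Nikodym set. We first find norm-one measures $\rho_{j,l}\in\ba(\aA)$ such that each row $\seq{\rho_{j,l}}{l\in\N}$ is weakly null and
\begin{equation}\label{eq:fast}
\lim_{l\to\infty}2^l\rho_{j,l}(A)=0\qquad(j\in\N,\ A\in\eE_j).
\end{equation}

If no $\eE_j$ is total, choose norm-one measures $\sigma_j$ vanishing on $\eE_j$. They form a weak* null, hence weakly null, sequence, and we put $\rho_{j,l}=\sigma_{j+l}$. Otherwise, discarding finitely many sets, we may assume that every $\eE_j$ is total. Choose measures $\mu_{j,l}$ with $\|\mu_{j,l}\|\ge4^l$ and $\sup_l|\mu_{j,l}(A)|<\infty$ for $A\in\eE_j$, and let $\rho_{j,l}=\mu_{j,l}/\|\mu_{j,l}\|$. Then \eqref{eq:fast} holds. By totality each row is weak* null, and hence weakly null.

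Since $\dD\sub\aA$, the Radon measure induced by $\lambda$ on $St(\aA)$ is non-atomic, and its $L_1$-space is canonically isometric to $L_1$. Decompose
\[\rho_{j,l}(A)=\int_A\varphi_{j,l}\dl+\tau_{j,l}(A)+\pi_{j,l}(A)\qquad(A\in\aA),\]
where $\varphi_{j,l}\in L_1$, the Radon measure $\tau_{j,l}$ is non-atomic and singular to $\lambda$, and $\pi_{j,l}$ is purely atomic. The three components are given by contractive linear projections, so their rows are weakly null. By the Schur property of $\ell_1(St(\aA))$, we have $\lim_l\|\pi_{j,l}\|=0$.

Passing to a subsequence of a row preserves \eqref{eq:fast}. We may thus assume that $\|\pi_{j,l}\|\le4^{-l}$, and that in each row either $\|\tau_{j,l}\|\le4^{-l}$ for all $l$, or $\inf_l\|\tau_{j,l}\|>0$. Keeping only infinitely many rows and the corresponding sets $\eE_j$, we may also assume that the same alternative holds in every row.

In the first case $\lim_l\|\varphi_{j,l}\|_1=1$ for every $j$, so the functions $\varphi_{j,l}$ form a task for Proposition \ref{prop:ac}. Hence there is $B\in\aA$ such that, for infinitely many $j$,
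\begin{equation}\label{eq:slow}
|\rho_{j,l}(B)|\ge2^{-l}-2\cdot4^{-l}\quad\text{for infinitely many }l.
\end{equation}

In the second case, each $\tau_{j,l}$ is diffuse singular on $\aA$, by compactness and regularity. Choose a countable subalgebra $\cC$ of $\aA$ which contains sets witnessing this for all $j$, $l$, and rational $\eps$, and which satisfies $\|\tau_{j,l}\restriction\cC\|=\|\tau_{j,l}\|$ for all $j,l$. The last equality implies that the variation of $\tau_{j,l}\restriction\cC$ is $|\tau_{j,l}|\restriction\cC$. The algebra $\cC$, the measures $\tau_{j,l}\restriction\cC$, and the functions $\varphi_{j,l}$ form a task for Proposition \ref{prop:singular}. This task was treated at some stage $\alpha$ with $\cC\sub\bB_\alpha$, yielding a set $B\in\aA$. Whenever \eqref{eq:singular} holds, we have
\[|\rho_{j,l}(B)|\ge\Big|\int_B\varphi_{j,l}\dl+\tau_{j,l}(B\cap D)\Big|-|\tau_{j,l}|(D^c)-\|\pi_{j,l}\|\ge2^{-l}-4^{-l}.\]
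So \eqref{eq:slow} again holds for infinitely many $j$.

In both cases $B\in\eE_j$ for all sufficiently large $j$, so \eqref{eq:slow} contradicts \eqref{eq:fast}.
\end{proof}

\section{Open questions}

The proof of Lemma \ref{lemma:rational} reduces the compensation to finitely many equations. When infinite spectra are allowed, we do not know how to choose the corrections from a countable set. This is why Theorem \ref{theorem:web} has a stronger hypothesis than Theorem \ref{theorem:main}.

\begin{question}
Does Martin's axiom imply that some Boolean algebra has the strong Grothendieck property but not the web Grothendieck property?
\end{question}

By Remark \ref{remark:nik}, the Vitali--Hahn--Saks property implies the strong Grothendieck property. Neither of our examples separates these two properties.

\begin{question}
Is it consistent that some Boolean algebra has the strong, or even the web, Grothendieck property but not the Nikodym property?
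\end{question}

\end{document}
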